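\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\halmos}{\hfill$\Box$\bigskip}

\begin{document}

\title{A short proof of the creeping time theorem for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Griffin and Maller (2011) which
expresses the law of the creeping time of a L\'evy process, at every level,
through a left derivative of the bivariate ladder renewal function. The
original proof depends on the theorem of Kesten and Neveu about points hit by
a subordinator. The present proof does not, and it yields that theorem as a
by-product. When the ladder height drift is positive, the regularity of the
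creeping probability comes from dominated convergence in the compensation
formula. That creeping forces a positive drift comes from one inequality for
the renewal measure, obtained by estimating a double integral in two ways.
\end{abstract}

\section{Introduction}\label{s1}

Let $X=(X_t)_{t\ge0}$ be a L\'evy process on $\R$, started at $0$, with
Gaussian coefficient $\sigma^2$ and L\'evy measure $\Pi_X$. For $u>0$ put
$\tau_u=\inf\{t\ge0:X_t>u\}$. Passage over $u$ takes place by {\it creeping}
when $\tau_u<\infty$ and $X_{\tau_u}=u$. The probability that this has
happened by time $t$ is
\begin{equation}\label{pdef}
p(t,u)=P(\tau_u\le t,\ X_{\tau_u}=u),\qquad t\ge0,\ u>0.
\end{equation}
Griffin and Maller (2011) determined when $p$ is positive, established its
continuity properties, and identified it with a multiple of the left
derivative of the ladder renewal function. Their proof takes as given the
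corresponding result without the time variable, due to Neveu (1961) and Kesten
(1969). Its deepest part is that a driftless subordinator creeps over no fixed
level.

We prove the full theorem without this input. Two elementary identities are
used, one for the Lebesgue measure of the set of levels crept over, and one
for the probability of jumping over a given level. If the drift is positive,
the first makes the renewal function Lipschitz, and the second then shows that
the probability of jumping over $u$ by time $t$ is continuous in $u$.
Conversely, creeping over a single level $u$ forces the renewal measure to be
as large just below $u$ as it is near $0$, up to a constant. With this bound,
the same two identities show that the drift is positive.

Section \ref{s2} fixes the notation, and Section \ref{s3} contains the
statement and a comparison with earlier work. The argument is carried out for
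an arbitrary bivariate subordinator in Section \ref{s4} and applied to $X$ in
Section \ref{s5}.

We call $X$ compound Poisson with drift $c$ if $\sigma=0$,
$\Pi_X(\R)<\infty$, and the paths have slope $c$ between jumps. The case
$\Pi_X=0$ is included. As usual, $\inf\emptyset=\infty$.

\section{Fluctuation Setup}\label{s2}

Write $(L^{-1},H)$ for the weakly ascending ladder process of $X$; see Chapter
VI of Bertoin (1996). It is a bivariate subordinator, possibly killed, and we
give it the value $(\infty,\infty)$ from its lifetime onwards. Let
$\rmd_H\ge0$ be the drift of $H$, and let
\begin{equation}\label{Vdef}
V(t,u)=\int_0^\infty P(L^{-1}_s\le t,\ H_s\le u)\,\rmd s
\end{equation}
be the renewal function. First passage occurs at a ladder time, so that, with
$T_u=\inf\{s\ge0:H_s>u\}$, we have for each $u>0$ the standard almost sure
relations
\begin{equation}\label{trans}
\tau_u=L^{-1}_{T_u},\qquad\text{and}\qquad
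X_{\tau_u}=H_{T_u}\ \text{ on }\{\tau_u<\infty\}.
\end{equation}
This way of reducing creeping to a question about subordinators goes back to
Millar (1973). We need nothing else from fluctuation theory.

\section{Creeping Time}\label{s3}

The following is Theorem 3.1 of Griffin and Maller (2011). Numbered references
to that paper are to its arXiv version.

\begin{theorem}[Creeping Time]\label{main}\
\newline\noindent
(i)\ Each of these four conditions implies the other three:
\begin{gather}
\text{there exist $t>0$ and $u>0$ with $p(t,u)>0$;}\label{C1}\\
\text{for each $u>0$, $p(t,u)>0$ once $t$ is large enough;}\label{C2}\\
\text{for each $t>0$, $p(t,u)>0$ once $u>0$ is small enough;}\label{C3}\\
\rmd_H>0.\label{C4}
\end{gather}
(ii)\ Suppose $\rmd_H>0$ and let $t\ge0$. The function $V(t,\cdot)$ vanishes
at $0$ and is absolutely continuous on $[0,\infty)$. Its left derivative
exists and is left continuous on $(0,\infty)$, and
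\begin{equation}\label{left}
p(t,u)=\rmd_H\frac{\partial_-}{\partial_-u}V(t,u)\qquad\text{for every }u>0.
\end{equation}
(iii)\ Suppose further that $X$ is not compound Poisson with positive drift.
Then, for $t\ge0$, $p(t,\cdot)$ is continuous and $V(t,\cdot)$ is
differentiable on $(0,\infty)$. For $u>0$, $p(\cdot,u)$ is continuous on
$[0,\infty)$.
\end{theorem}

The proof also identifies the other one-sided derivative.

\begin{corollary}\label{right}
If $\rmd_H>0$ then, for all $t\ge0$ and $u>0$,
\[
P(\tau_u<t,\ X_{\tau_u}=u)=\rmd_H\frac{\partial_+}{\partial_+u}V(t,u).
\]
\end{corollary}

\begin{remark}\label{R1}
{\rm
(i)\ Griffin and Maller use three parts of the Kesten--Neveu theorem (Theorems
III.4 and III.5 of Bertoin (1996)). With zero drift a subordinator does not
creep; with positive drift it creeps over every level with positive
probability; and this probability tends to $1$ at small levels. They then
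obtain regularity of $p$ from space-time versions of two Markov inequalities
in Andrew (2006). Kesten's original proof was simplified by Bretagnolle (1971)
and by Andrew (2006), whose proof is the simplest earlier one known to us.
(There is also a proof by Carleson, reported in Chung (1987), which we have not
examined.) Section \ref{s4} replaces both stages, the Kesten--Neveu theorem and
its extension to finite times. Its tools are the strong Markov property and
the compensation formula. For Part (iii) we use, as Griffin and Maller do, the
textbook criterion for $X_t$ to have no atoms.

(ii)\ The identities in Lemma \ref{ident} are known, and are reproved here in a
few lines. The first is Lemma 4.2 of Griffin and Maller, and our proof uses
their idea of measuring the range. Its differential form is in Savov and
Winkel (2010), who credit Kyprianou. The second is a marginal of the jump term
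in the quintuple law of Doney and Kyprianou (2006). Griffin and Maller derive
that term for subordinators in their Theorem 4.2, after the regularity of $p$
has been settled. The simplification lies in using it to prove that
regularity. Without the time variable, the two identities combine into the
renewal equation found in Kesten (1969) and Kingman (1972). Chan, Kyprianou
and Savov (2011) and D\"oring and Savov (2011) use that equation to study
higher smoothness of the renewal density.

(iii)\ The step which disposes of the driftless case is Lemma \ref{key}. The
first half of its proof is an elementary one-sided form of time reversal, or
of Hunt's switching identity (Bertoin (1996), Chapter II). Integrals of a
renewal function against a jump measure, as in \eqref{finite}, are familiar
from Erickson (1973). We are not aware of an earlier proof of Kesten's theorem
along these lines.

(iv)\ Chaumont and Pellas (2022) extend the creeping formula from levels to
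curves. They assume that the bivariate renewal measure has a continuous
density, so their result does not contain Theorem \ref{main}.
}
\end{remark}

\section{Bivariate Subordinators}\label{s4}

Let $(Z,Y)$ be a bivariate subordinator, killed at rate $q\ge0$, with lifetime
$\zeta$, and let $\rmd_Y$ be the drift of $Y$. We treat killing as a jump to
$(\infty,\infty)$. Accordingly, $\Pi$ denotes the L\'evy measure together with
a mass $q$ at $(\infty,\infty)$. Its second marginal, restricted to
$(0,\infty]$, is $\Pi_Y$, and $\int(x\wedge1)\Pi_Y(\rmd x)<\infty$. In this
section
\begin{align*}
T_u&=\inf\{s\ge0:Y_s>u\}, &
V(t,u)&=\int_0^\infty P(Z_s\le t,\ Y_s\le u)\,\rmd s,\\
p(u)&=P(Y_{T_u}=u), &
p(t,u)&=P(Z_{T_u}\le t,\ Y_{T_u}=u).
\end{align*}
In particular $V$ vanishes when either argument is negative. The compensation
formula (Bertoin (1996), p.~7) states that, for Borel $f\ge0$,
\begin{equation}\label{comp}
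E\sum_r f(Z_{r-},Y_{r-},\Delta Z_r,\Delta Y_r)
=\iint f(a,b,s,x)\,V(\rmd a,\rmd b)\,\Pi(\rmd s,\rmd x),
\end{equation}
where the sum is over the jump times $r\le\zeta$.

Let $U(A)=\int_0^\infty P(Y_s\in A)\,\rmd s$ for Borel $A\subset\R$, and write
$U(x)=U([0,x])=ET_x$ for $x\ge0$. We leave aside the unkilled process
$Y\equiv0$, which has no drift and never passes a positive level. Then
$0<U(x)<\infty$ for $x>0$. The strong Markov property at the first entrance to
$[a,\infty)$ gives
\begin{equation}\label{sub}
U([a,a+h])\le U(h),\qquad a\in\R,\ h>0.
\end{equation}

\begin{lemma}\label{ident}
For $t\ge0$,
\begin{align}
\int_0^u p(t,v)\,\rmd v&=\rmd_YV(t,u),\qquad u\ge0,\label{A}\\
p(t,u)&=P(Z_{T_u}\le t)-K(t,u),\qquad u>0,\label{B}
\end{align}
where
\[
K(t,u)=\int\bigl[V(t-s,u)-V(t-s,u-x)\bigr]\,\Pi(\rmd s,\rmd x).
\]
Without the restriction on $Z$, these become, for $u>0$,
\begin{equation}\label{AB}
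\int_0^u p(v)\,\rmd v=\rmd_YU(u),\qquad
1-p(u)=\int U((u-x,u])\,\Pi_Y(\rmd x).
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{ident}:}\
Fix a path and let $R=\{v\ge0:Y_{T_v}=v\}$. For $s<\zeta$, the set
$\{v\in R:T_v\le s\}$ is, up to one point, what remains of $[0,Y_s]$ after
removing the disjoint intervals $[Y_{r-},Y_r)$, $0<r\le s$. Its Lebesgue
measure is therefore $\rmd_Ys$. So $v\mapsto T_v$ carries Lebesgue measure on
$R$ to $\rmd_Y$ times Lebesgue measure on $[0,\zeta)$. Integrating
$s\mapsto{\bf 1}\{Z_s\le t,Y_s\le u\}$ against this measure and taking
expectations gives \eqref{A}.

The event $\{Z_{T_u}\le t,Y_{T_u}>u\}$ occurs exactly when there is a jump time
$r$, necessarily unique, with $Z_r\le t$ and $Y_{r-}\le u<Y_r$. By
\eqref{comp} with $f={\bf 1}\{a\le t-s,\ u-x<b\le u\}$, its probability is
$K(t,u)$. This is \eqref{B}. Omitting the condition on $Z$ from both
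calculations gives \eqref{AB}.
\halmos

The next lemma is a converse to \eqref{sub} just below a level which can be
crept over.

\begin{lemma}\label{key}
For $0<z<u$,
\begin{equation}\label{lower}
U([u-z,u])\ge\tfrac12\,p(u)^2\,U(z).
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{key}:}\
Let $C=\{Y_{T_u}=u\}$. Take $h>0$, and let $\Lambda$ be the time spent by $Y$
in $[u,u+h]$. All of this time comes after the time $T_z$ spent in $[0,z]$, so
\begin{align*}
E(T_z\Lambda)
&=\int_0^\infty\!\!\int_0^\infty
P(Y_s\le z,\ u\le Y_{s+r}\le u+h)\,\rmd r\,\rmd s\\
&=\iint{\bf 1}\{y\le z,\ u\le y+w\le u+h\}\,U(\rmd y)\,U(\rmd w).
\end{align*}
By the strong Markov property at $T_u$, the left side is at least
$E(T_z;C)\,U(h)$. On the right, $w$ lies in $[u-z,u+h]$, and for each $w$ the
variable $y$ lies in an interval of length $h$. By \eqref{sub}, the right side
is at most $U([u-z,u+h])\,U(h)$. Cancel $U(h)$ and let $h\downarrow0$ to get
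\[
U([u-z,u])\ge E(T_z;C).
\]
The Markov property at time $s$ gives $U(z)=ET_z\le s+P(T_z>s)U(z)$, that is,
$P(T_z\le s)\le s/U(z)$. Hence
\[
E(T_z;C)=\int_0^\infty P(C,\ T_z>s)\,\rmd s
\ge\int_0^\infty\Bigl(p(u)-\frac{s}{U(z)}\Bigr)^+\rmd s
=\tfrac12\,p(u)^2\,U(z).
\]
\halmos

\begin{theorem}\label{submain}
Parts (i) and (ii) of Theorem \ref{main} are valid for $(Z,Y)$, with $p$ and
$V$ as defined in this section and $\rmd_H$ replaced by $\rmd_Y$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{submain}:}\
{\it Creeping implies positive drift.}
Each of \eqref{C2} and \eqref{C3} implies \eqref{C1}. Assume \eqref{C1}, so
that $p(u)>0$ for some $u>0$. On $\{Y_{T_u}=u\}$ the process leaves $u$
immediately after $T_u$. By the strong Markov property it leaves $0$
immediately a.s., and so $U(0)=0$. For $0<x<u$, \eqref{sub} and \eqref{lower}
give
\[
U(x)\le2U(x/2)\le4p(u)^{-2}\,U((u-x,u]).
\]
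The right side is $\Pi_Y$-integrable by \eqref{AB}. Since also
$\Pi_Y([u,\infty])<\infty$,
\begin{equation}\label{finite}
\int U(x\wedge u)\,\Pi_Y(\rmd x)<\infty.
\end{equation}
Now apply \eqref{AB} at a level $v\downarrow0$. By \eqref{sub}, \eqref{finite}
and dominated convergence,
\[
1-p(v)=\int U((v-x,v])\,\Pi_Y(\rmd x)
\le\int U(x\wedge v)\,\Pi_Y(\rmd x)\longrightarrow0.
\]
Thus $\rmd_YU(u)=\int_0^up(v)\,\rmd v>0$, which proves \eqref{C4}.

\medskip\noindent
{\it Part (ii).}
Assume from now on that $\rmd_Y>0$. By \eqref{A}, for every $t$, $V(t,0)=0$
and $V(t,\cdot)$ is Lipschitz on $\R$ with constant $1/\rmd_Y$. The integrand
defining $K(t,u)$ is therefore continuous in $u$ and lies between $0$ and
$(x\wedge u)/\rmd_Y$. By dominated convergence,
\begin{equation}\label{K}
K(t,\cdot)\text{ is continuous on }(0,\infty),\quad\text{and}\quad K(t,0+)=0.
\end{equation}

To treat the other term in \eqref{B}, fix $u>0$ and let $v\uparrow u$. Then
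$T_v\uparrow T_u$, because $0\le T_u-T_v\le(u-v)/\rmd_Y$. If $Y_{T_u-}<u$, then
$T_v=T_u$ eventually. If $Y_{T_u-}=u$, then a.s.\ $T_u$ is not a jump time, by
\eqref{comp} with $f={\bf 1}\{b=u\}$, since $U(\{u\})=0$ by \eqref{AB}. In
either case $Z_{T_v}\uparrow Z_{T_u}$ a.s., and so
$P(Z_{T_v}\le t)\downarrow P(Z_{T_u}\le t)$.

It now follows from \eqref{B} and \eqref{K} that $p(t,\cdot)$ is left
continuous. We may therefore differentiate \eqref{A} from the left at every
$u>0$, which gives \eqref{left}.

\medskip\noindent
{\it Positive drift implies creeping.}
For $t>0$ we have $P(Z_{T_u}\le t)\ge P(Z_{u/\rmd_Y}\le t)\to1$ as
$u\downarrow0$. So $p(t,0+)=1$ by \eqref{B} and \eqref{K}, which proves
\eqref{C3}. For any $u>0$ the strong Markov property now gives
$p(u)\ge p(u/n)^n>0$ for large $n$. Since $p(t,u)\uparrow p(u)$ as
$t\to\infty$, \eqref{C2} follows.
\halmos

\begin{remark}
{\rm
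When $\rmd_Y>0$, the argument for \eqref{K}, applied to \eqref{AB}, shows that
$p(\cdot)$ is continuous. Thus $p(\cdot)/\rmd_Y$ is a continuous, strictly
positive density of $U$, with limit $1/\rmd_Y$ at $0$. When $\rmd_Y=0$ we have
shown that $p(u)=0$ for all $u>0$. These statements together are the
Kesten--Neveu theorem.
}
\end{remark}

\section{Proofs for Section \ref{s3}}\label{s5}

Take $(Z,Y)=(L^{-1},H)$. By \eqref{trans}, $Z_{T_u}=\tau_u$, and the functions
$p$ and $V$ of Section \ref{s4} are those of \eqref{pdef} and \eqref{Vdef}.

\bigskip\noindent{\bf Proof of Theorem \ref{main}:}\
Theorem \ref{submain} gives (i) and (ii). Suppose $\rmd_H>0$, and fix $t\ge0$
and $u>0$. As $v\downarrow u$, the events $\{\tau_v\le t\}$ increase to
$\{\sup_{s\le t}X_s>u\}$. The complement of this event within $\{\tau_u\le t\}$
is $\{\tau_u=t,X_t=u\}$. So \eqref{B} and \eqref{K} give the first equality in
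\begin{equation}\label{jump}
p(t,u)-p(t,u+)=P(\tau_u=t,\ X_t=u)=p(t,u)-p(t-,u).
\end{equation}
The second comes from \eqref{pdef}, with $p(0-,u)=0$.

A compound Poisson process with drift $c\le0$ is nonincreasing between its
isolated jumps. It cannot creep, so it has $\rmd_H=0$ by (i). Under the
hypotheses of (iii), therefore, $\sigma\ne0$ or $\Pi_X(\R)=\infty$. Theorem
27.4 of Sato (1999) states that in this case the law of $X_t$ has no atoms for
any $t>0$. Since also $X_0\ne u$, the middle term of \eqref{jump} vanishes for
all $t\ge0$. As $p(t,\cdot)$ is left continuous and $p(\cdot,u)$ is right
continuous, both are continuous. Then $V(t,\cdot)$ is differentiable on
$(0,\infty)$ by \eqref{A}.
\halmos

\noindent{\bf Proof of Corollary \ref{right}:}\
Equation \eqref{jump} required only $\rmd_H>0$, and it shows that
$p(t,u+)=P(\tau_u<t,X_{\tau_u}=u)$. Now differentiate \eqref{A} from the right.
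\halmos

\end{document}
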